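# A short proof of the small ideals theorem, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampert proved that any $s$ forms of degree at most $d$ over a finite or algebraically closed field lie in an ideal generated by an $R_t$-sequence of at most $A(d)(s+t)^{B(d)}$ forms of degree at most $d$, provided the characteristic is zero or not too small. We give a short, self-contained proof. It treats both kinds of field at once and needs no hypothesis on the characteristic.

## 1. Introduction

A sequence of forms $G_1,\dots,G_S$ in $k[x]=k[x_1,\dots,x_n]$ is an *$R_t$-sequence* if it is a regular sequence and each ring $k[x]/(G_1,\dots,G_i)$ satisfies Serre's condition $R_t$, that is, is regular in codimension at most $t$.

**Theorem 1.** *For every $d\ge1$ there are constants $A(d)$ and $B(d)=(3d+1)^{d-1}$ with the following property. Let $k$ be a finite or algebraically closed field of any characteristic, and let $s\ge1$ and $t\ge0$ be integers. Then any forms $g_1,\dots,g_s\in k[x]$ of positive degrees at most $d$ lie in an ideal generated by an $R_t$-sequence of at most $A(d)(s+t)^{B(d)}$ forms in $k[x]$ of degrees at most $d$.*

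### Previous results

Over algebraically closed fields, a bound independent of $n$ follows from the work of Ananyan and Hochster [AH]. Lampert and Ziegler [LZ] introduced relative rank and obtained a polynomial bound for regular sequences, in characteristic $0$ or greater than $d$.

Lampert [L] proved Theorem 1, with unspecified $B(d)$, in two cases:

- $k$ is algebraically closed, and $\operatorname{char}k=0$ or $d\le \operatorname{char}k+1$;
- $k$ is finite and $d\le\operatorname{char}k$.

This is the only earlier proof of that statement that I know. Building on it, Lampert, Snowden and Ziegler [LSZ] extended the theory to all fields of characteristic zero. That extension is not reproved here.

### What is new

The main contribution is the proof. The argument of [L] compares relative rank with singular loci, by an induction over bihomogeneous towers. It requires regularity theorems for tangent, polarized and Taylor towers, a gluing argument, and Grothendieck's factoriality theorem. Finite fields require a further argument, which rests on the equidistribution theorem of [LZ].

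None of this is used below, nor is any theorem about rank or bias. The proof consists of one induction on the degree, using linear algebra and substitution of polynomials, followed by one degeneration. It also removes the restriction on the characteristic, which answers the first question in the introduction of [L].

The idea is to give each form a cost, with lower degrees much cheaper, and to take a cheapest set $F$ of forms whose ideal contains the $g_i$. For each $f\in F$ we find polynomial curves on which $f$ equals the parameter, while the other forms of no larger degree vanish. If such curves did not exist, $F$ could be made cheaper. Adding up the curves degenerates $F$ to polynomials $\sum_i y_i^ez_i$ in disjoint sets of variables, whose singular locus is visibly small.

Several ingredients have precedents. Choosing mutually "orthogonal" vectors is Brauer's method [Br]; see [LS] for an efficient version and [BDS] for its use with forms of high strength. The cost function encodes the bookkeeping of relative regularization [LZ]. Specializing to an explicit model is in the spirit of the universality theorems in [KZ] and [L]. Formula (5) below plays the role of the Taylor expansion lemma of [KLP].

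## 2. Costs and orthogonality

Fix $d,k,s,t$. Points and varieties are taken over an algebraic closure $\bar k$. For a subspace $U\subseteq k^n$, write $\bar U$ for its span in $\bar k^n$.

For $J\subseteq k[x]$, write $(J)$ for the ideal it generates in $\bar k[x]$. Expanding in a $k$-basis of $\bar k$ gives the following fact.

> **Descent.** Let $\omega_i\in\bar k$ be linearly independent over $k$, and let $h_i\in k[x]$. Then $\sum_i\omega_ih_i\in(J)$ if and only if every $h_i$ lies in the ideal generated by $J$ in $k[x]$.

### Constants

Put $D_0=1$ and $D_e=eD_{e-1}^2$. Choose fields $k\subseteq K_0\subseteq\dots\subseteq K_d\subseteq\bar k$ such that
$$|K_0|>D_d,\qquad\text{every element of $K_{e-1}$ is an $e$-th power in $K_e$.}$$
If $k$ is algebraically closed, take every $K_e=k$. If $k$ is finite, take $[K_0:k]=D_d$ and $[K_e:K_{e-1}]=e!$, so that every polynomial of degree $e$ over $K_{e-1}$ splits in $K_e$. All these fields are perfect. This is the only place where the two kinds of field are distinguished.

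Put $w=(D_d+1)D_d\prod_{e=1}^d e!$, which depends only on $d$. A *curve* is a vector $\gamma\in K_d[z]^n$ of degree at most $D_d$ in one variable $z$. Expand its coefficient vectors in a $k$-basis of $K_d$, and let $\langle\gamma\rangle\subseteq k^n$ be the span of the resulting vectors. Then $\gamma$ takes values in $\overline{\langle\gamma\rangle}$, and $\dim\langle\gamma\rangle\le w$.

Finally, define
$$N_d=2w^2(s+t),\qquad N_{e-1}=N_e^{3d+1},\qquad \varepsilon_e=N_e^{-2}.$$
For $1\le e\le d$ we have
$$N_e\ge\max\{s,\ d,\ w^2,\ (t+2)w\},\qquad 3\varepsilon_{e-1}\le\varepsilon_e,\qquad \frac{w}{N_{e-1}}\le\varepsilon_e,\qquad 3\varepsilon_e<\frac1{N_e}.$$

### Minimal systems

A *system* is a finite set $F\subseteq k[x]$ of nonzero forms with degrees in $\{1,\dots,d\}$. The subsets $F_e$, $F_{<e}$, $F_{\le e}$ and $F_{\ge e}$ consist of the forms of the indicated degrees. We say that $F$ *has degree at most $e$* if $F=F_{\le e}$. The *cost* of $F$ is
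$$\|F\|=\sum_{f\in F}\frac1{N_{\deg f}}.$$
Thus
$$\|F\|\le1\quad\Longrightarrow\quad |F_{\ge e}|\le N_e. \tag{1}$$

Call $F$ *minimal* if $\|F\|\le1$ and no system $G$ with $F\subseteq(G)$ has smaller cost. We use two simple properties.

- *Every subset of a minimal system is minimal.* A cheaper replacement for the subset would give a cheaper replacement for the whole system.
- *If $H$ has degree at most $e$ and $\|H\|\le1$, then $H\subseteq(F)$ for a minimal $F$ of degree at most $e$ with $\|F\|\le\|H\|$.* Costs are integer multiples of $1/N_1$, so there is a cheapest $F$ with $H\subseteq(F)$. It has no form of degree greater than $e$, since such a form could be discarded.

### Orthogonality is cheap

**Lemma 2.** *Let $1\le e\le d$. Let $F$ be a system of degree at most $e$ with $\|F\|\le1$, and let $U\subseteq k^n$ be a subspace of dimension at most $N_e^3$. There is a system $F^U$ of degree at most $e-1$, with $\|F^U\|\le\varepsilon_e$, such that*
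$$f(x+u)\equiv f(x)+f(u)\pmod{(F^U)}\qquad(f\in F,\ u\in\bar U). \tag{2}$$

*Proof.* Choose a basis $u_1,u_2,\dots$ of $U$ and expand
$$f\Big(x+\sum_i y_iu_i\Big)=\sum_\alpha f_\alpha(x)\,y^\alpha .$$
Here $f_\alpha\in k[x]$ is a form of degree $\deg f-|\alpha|$. Let $F^U$ consist of the nonzero $f_\alpha$ with $f\in F$ and $0<|\alpha|<\deg f$. Then (2) holds.

Let $1\le j<e$. The forms of degree $j$ in $F^U$ come from $F_{\ge j+1}$, which has at most $N_{j+1}$ members by (1). Each member contributes at most $N_e^{3(d-1)}\le N_{j+1}^{3d-3}$ of them. Their total cost is therefore at most
$$N_{j+1}^{3d-2}/N_j=N_{j+1}^{-3}\le N_e^{-3}.$$
Summing over $j$ gives $\|F^U\|\le dN_e^{-3}\le\varepsilon_e$. ∎

## 3. The induction

We prove two statements together. The first supplies the curves we want. The second gives a polynomial map into the zero set of any system of cost at most $1$. This map is a translation modulo a system of almost the same cost.

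**Proposition 3.** *The statements $(\mathrm C_e)$ for $1\le e\le d$ and $(\mathrm M_e)$ for $0\le e\le d$ hold.*

$(\mathrm C_e)$ *Let $F$ be a minimal system of degree at most $e$, let $f\in F_e$, and let $U\subseteq k^n$ be a subspace of dimension at most $N_e^2$. There is a curve $\delta\in K_e[z]^n$ of degree at most $D_{e-1}$ such that, for all $g\in F$, $u\in\bar U$ and $y,z\in\bar k$,*
$$g\big(u+y\,\delta(z)\big)=\begin{cases}g(u)+y^ez&\text{if }g=f,\\ g(u)&\text{if }g\ne f.\end{cases}$$

$(\mathrm M_e)$ *Let $H$ be a system of degree at most $e$ with $\|H\|\le1$. There are a polynomial map $\rho\in K_e[x]^n$ of degree at most $D_e$, a vector $a\in K_e^n$, and a system $J$ such that*
$$H\circ\rho=0,\qquad \rho(x)\equiv x+a\pmod{(J)},\qquad \|J\|\le\|H\|+3\varepsilon_e. \tag{3}$$

Before the proof, we record one consequence of each statement.

**Iterating $(\mathrm C)$.** Let $F$ be minimal. Let $f_1,\dots,f_M$ be a list of members of $F$, of degrees $e_1\ge\dots\ge e_M$, in which each member occurs at most $t+2$ times. Choose $\delta_1,\dots,\delta_M$ in turn by applying $(\mathrm C_{e_i})$ to $F_{\le e_i}$, $f_i$ and
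$$U=\langle\delta_1\rangle+\dots+\langle\delta_{i-1}\rangle.$$
This is allowed because $\dim U\le(t+2)w\,|F_{\ge e_i}|\le N_{e_i}^2$. Adding the curves one at a time, we get, for every $g\in F$,
$$g\Big(\sum_{i:\ e_i\ge\deg g}y_i\,\delta_i(z_i)\Big)=\sum_{i:\ f_i=g}y_i^{\deg g}z_i. \tag{4}$$

**Recovering a form from its pullback.** Suppose that (3) holds, and let $g\in\bar k[x]$ be a form of degree $j$. Then $g\circ\rho\equiv g(x+a)$ modulo $(J)$. The ideal $(J)$ is homogeneous, and the degree-$j$ part of $g(x+a)$ is $g$. Hence
$$g\equiv\text{the degree-$j$ part of }g\circ\rho\pmod{(J)}. \tag{5}$$
In particular, $H\subseteq(J)$.

### Proof of Proposition 3

In $(\mathrm M_0)$ the system $H$ is empty, so we take $\rho(x)=x$, $a=0$ and $J=\emptyset$. Now let $e\ge1$ and assume $(\mathrm M_{e-1})$.

**Proof of $(\mathrm C_e)$.** Write $K=K_{e-1}$ and $D=D_{e-1}$. Regard $F_e=(f_1,\dots,f_m)$, with $f_1=f$, as a map to affine $m$-space.

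We choose curves greedily. Given $\gamma_1,\dots,\gamma_i$, where $i\ge0$, put
$$U_i=U+\langle\gamma_1\rangle+\dots+\langle\gamma_i\rangle,\qquad H_i=F_{<e}\cup F^{U_i},$$
and let $W_i\subseteq K[z]^m$ be the $K$-span of $F_e\circ\gamma_1,\dots,F_e\circ\gamma_i$. If possible, choose $\gamma_{i+1}\in K[z]^n$ of degree at most $D$ with
$$H_i\circ\gamma_{i+1}=0,\qquad F_e\circ\gamma_{i+1}\notin W_i.$$
The vectors $F_e\circ\gamma_i$ are linearly independent and have degree at most $eD$. So the process stops after $r\le m(eD+1)\le N_ew$ steps. Throughout, $\dim U_i\le N_e^2+N_ew^2\le N_e^3$, so Lemma 2 applies.

Each $\gamma_i$ lies in the zero set of $F^{U_{i-1}}$. Applying (2) for $i=r,\dots,1$ gives
$$g\Big(u+\sum_{i=1}^r c_i\gamma_i(z)\Big)=g(u)+\sum_{i=1}^r c_i^{\deg g}\,g(\gamma_i(z)) \tag{6}$$
for $g\in F$, $u\in\bar U$ and $c_i\in\bar k$. The last sum vanishes if $\deg g<e$.

*Claim: $W_r$ contains $z\cdot K^m$.*

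Granting the claim, write $(z,0,\dots,0)$ as a $K$-linear combination of the $F_e\circ\gamma_i$. Its coefficients have the form $c_i^e$ with $c_i\in K_e$. Then $\delta=\sum_i c_i\gamma_i$ is the required curve, by (6) with $yc_i$ in place of $c_i$.

*Proof of the claim.* Since $F_e$ is nonempty, $\|H_r\|\le\|F_{<e}\|+\varepsilon_e\le1$. Apply $(\mathrm M_{e-1})$ to $H_r$, obtaining $\rho$ and $J$. Then
$$F_{<e}\subseteq(J),\qquad \|J\|\le\|F_{<e}\|+2\varepsilon_e.$$
Put $\Phi=F_e\circ\rho$. Its degree is at most $eD<|K|$.

For $v,v'\in K^n$ and $\theta\in K$, the curve $\rho(v+\theta zv')\in K[z]^n$ has degree at most $D$ and lies in the zero set of $H_r$. Since the process has stopped,
$$\Phi(v+\theta zv')\in W_r.$$
By interpolation in $\theta$, the coefficient of $\theta$ also lies in $W_r$. Taking $v'$ to be a coordinate vector, we obtain
$$z\,\frac{\partial\Phi}{\partial x_j}(v)\in W_r\qquad(v\in K^n,\ 1\le j\le n).$$
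It therefore suffices to show that the vectors $\frac{\partial\Phi}{\partial x_j}(v)$ span $K^m$.

Suppose instead that some nonzero $\lambda\in K^m$ annihilates all of them. The partial derivatives of $\lambda\cdot\Phi$ vanish on $K^n$ and have degree less than $|K|$, so they are zero. Since $K$ is perfect, the degree-$e$ part of $\lambda\cdot\Phi$ is either zero or equal to $h^p$, where $p=\operatorname{char}k>0$ and $h\in K[x]$ is a form of degree $e/p<e$.

In the first case let $E=\emptyset$. In the second, expand $h$ in a $k$-basis of $K$ and let $E\subseteq k[x]$ be the set of its nonzero components. In both cases $\|E\|\le w/N_{e-1}\le\varepsilon_e$, and (5) gives
$$\lambda\cdot F_e\in(J\cup E).$$
Expand $\lambda$ in a $k$-basis of $K$. By descent, some nontrivial $k$-linear combination of $f_1,\dots,f_m$ lies in $(J\cup E)$. Let $f_i$ occur in it with nonzero coefficient, and put
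$$G=J\cup E\cup(F_e\setminus\{f_i\}).$$
Then $F\subseteq(G)$, while
$$\|G\|\le\|F\|+3\varepsilon_e-1/N_e<\|F\|.$$
This contradicts minimality. The claim follows, and so does $(\mathrm C_e)$.

**Proof of $(\mathrm M_e)$.** We may replace $H$ by a minimal system $F$ of degree at most $e$ with $H\subseteq(F)$ and $\|F\|\le\|H\|$. If $F_e$ is empty, apply $(\mathrm M_{e-1})$.

Otherwise write $F_e=(f_1,\dots,f_m)$ and apply (4) to this list. This uses only $(\mathrm C_e)$. The map $\Delta(z_1,\dots,z_m)=\sum_i\delta_i(z_i)$ satisfies
$$F_{<e}\circ\Delta=0,\qquad F_e\circ\Delta=\mathrm{id}.$$
It takes values in $\bar U$, where $U=\sum_i\langle\delta_i\rangle$ has dimension at most $N_e^2$.

The system $F_{<e}\cup F^U$ has degree at most $e-1$ and cost at most $\|F_{<e}\|+\varepsilon_e\le1$. Apply $(\mathrm M_{e-1})$ to it, obtaining $\rho'$, $a'$ and $J'$. Regard $a'$ as a constant curve, and define
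$$\rho=\rho'+\Delta(-F_e\circ\rho'),\qquad a=a'+\Delta(-F_e(a')),\qquad J=J'\cup F_e\cup F^{\langle a'\rangle}.$$
Both $\rho$ and $a$ are defined over $K_e$, and $\deg\rho\le eD_{e-1}^2=D_e$. We check the three assertions of (3).

First, $F^U\circ\rho'=0$. So (2) gives, for every $g\in F$,
$$g\circ\rho=g\circ\rho'+g\big(\Delta(-F_e\circ\rho')\big).$$
Both terms vanish if $\deg g<e$, and they cancel if $\deg g=e$. Hence $F\circ\rho=0$.

Second, modulo $(J)$ we have
$$F_e\circ\rho'\equiv F_e(x+a')\equiv F_e(x)+F_e(a')\equiv F_e(a').$$
Hence $\rho\equiv x+a$.

Third,
$$\|J\|\le\big(\|F_{<e}\|+\varepsilon_e+3\varepsilon_{e-1}\big)+\|F_e\|+\varepsilon_e\le\|F\|+3\varepsilon_e.$$
This completes the induction. ∎

## 4. Minimal systems have small singular loci

For a finite family $P$ of polynomials, let $\Sigma(P)$ be the set of their common zeros at which their gradients are linearly dependent. The empty set has infinite codimension. We use two standard facts.

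- **(a)** If $\Gamma:\mathbb A^N\to\mathbb A^n$ is a polynomial map and $Z\subseteq\mathbb A^n$ is closed and irreducible of codimension $c$, then every component of $\Gamma^{-1}(Z)$ has codimension at most $c$. This is the affine dimension theorem [Ha, Proposition I.7.1], applied to the graph of $\Gamma$ and $\mathbb A^N\times Z$.
- **(b)** For a morphism $\pi:Y\to T$ of algebraic sets, the local fibre dimension $q\mapsto\dim_q\pi^{-1}(\pi(q))$ is upper semicontinuous on $Y$. This is Chevalley's theorem [EGA, Théorème 13.1.3].

**Proposition 4.** *If $F$ is a nonempty minimal system, then*
$$\operatorname{codim}_{\mathbb A^n}\Sigma(F)\ge|F|+t+1.$$

*Proof.* List the members of $F$ in order of nonincreasing degree, each exactly $t+2$ times, as $f_1,\dots,f_M$. Put $e_i=\deg f_i$ and take curves $\delta_i$ satisfying (4). In the $2M$ variables $y_i,z_i$, define
$$\Gamma(y,z)=\sum_{i=1}^My_i\,\delta_i(z_i),\qquad P_g=\sum_{i:\ f_i=g}y_i^{\deg g}z_i\quad(g\in F).$$
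By (4), each monomial of $g\circ\Gamma-P_g$ is divisible by some $y_i$ with $e_i<\deg g$.

*The model.* The polynomials $P=(P_g)_{g\in F}$ involve disjoint sets of variables. So at any point of $\Sigma(P)$, some $P_g$ has zero gradient. Its derivatives with respect to the $z_i$ force its $t+2$ variables $y_i$ to vanish. The other $|F|-1$ equations define hypersurfaces in their own separate variables. Therefore
$$\operatorname{codim}\Sigma(P)\ge(t+2)+(|F|-1). \tag{7}$$

*The degeneration.* Put $b_e=(d+1)^{d-e}$, so that $b_j>eb_e$ whenever $j<e$. Let $\Gamma_\tau$ be obtained from $\Gamma$ by substituting $\tau^{b_{e_i}}y_i$ for $y_i$. For $g\in F_e$, this substitution multiplies $P_g$ by $\tau^{eb_e}$. It multiplies every monomial of $g\circ\Gamma-P_g$ by a higher power of $\tau$. Thus
$$Q_{g,\tau}=\tau^{-eb_e}\,(g\circ\Gamma_\tau)$$
is a polynomial in $\tau,y,z$, and $Q_{g,0}=P_g$. Taking gradients in $y,z$ only, the sets
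$$Y_\tau=\Sigma\big((Q_{g,\tau})_{g\in F}\big)$$
are the fibres of a closed set $Y\subseteq\mathbb A^1\times\mathbb A^{2M}$, and $Y_0=\Sigma(P)$.

Let $Z$ be an irreducible component of $\Sigma(F)$, of codimension $c$. Since $\Sigma(F)$ is a closed cone, $Z$ contains the origin. For $\tau\ne0$, the chain rule gives
$$0\in\Gamma_\tau^{-1}(Z)\subseteq Y_\tau.$$
By (a), $\dim_0Y_\tau\ge2M-c$ for all $\tau\ne0$. The closed set $Y$ contains the line $\mathbb A^1\times\{0\}$, so (b) gives $\dim_0Y_0\ge2M-c$ as well. By (7), $c\ge|F|+t+1$. ∎

**Proof of Theorem 1.** The system $\{g_1,\dots,g_s\}$ has cost at most $s/N_d\le1$. It therefore lies in $(F)$ for some minimal system $F$. By descent, the containment holds in $k[x]$. By (1),
$$|F|\le N_1=\big(2w^2(s+t)\big)^{(3d+1)^{d-1}}.$$
This is the stated bound, with $A(d)=(2w^2)^{B(d)}$.

Let $G$ be any nonempty subset of $F$. It is minimal, so $\operatorname{codim}\Sigma(G)\ge|G|+t+1$ by Proposition 4. Every component of the zero set $V(G)$ has codimension at most $|G|$, and so is not contained in $\Sigma(G)$. By the Jacobian criterion, the scheme defined by $G$ is smooth over $k$, of codimension $|G|$, away from $\Sigma(G)$.

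Hence $V(G)$ has pure codimension $|G|$, so the forms in $G$ are a regular sequence. The non-smooth locus has codimension at least $t+1$ in $V(G)$, so the quotient of $k[x]$ by these forms satisfies $R_t$. Thus $F$, in any order, is an $R_t$-sequence. ∎

## 5. A consequence for strength

The *strength* of a form $f\in k[x]$ of degree $d\ge2$ is the least number of forms in $k[x]$ of positive degree less than $d$ that generate an ideal containing $f$. The proof above gives a bound on strength directly.

**Corollary 5.** *Let $k$ be finite or algebraically closed, of any characteristic. Let $f\in k[x]$ be a form of degree $d\ge2$, and let $c$ be the codimension of $\{\nabla f=0\}$. Then the strength of $f$ is at most $A(d)(c+1)^{B(d)}$.*

*Proof.* Take $s=1$ and $t=c$. The cone $\Sigma(\{f\})$ has codimension at most $c+1$, so $\{f\}$ is not minimal, by Proposition 4. Hence $f\in(G)$ for a system $G$ with $\|G\|<1/N_d$. Such a system has no form of degree $d$, and it has at most $N_1$ members. ∎

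Sharper bounds are known under restrictions on the characteristic. The bound is linear over algebraically closed fields whose characteristic does not divide $d$ [KLP], and quasi-linear over finite fields of characteristic greater than $d$ [BL].
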